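\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\CP{\mathbb{CP}}

\begin{document}

\begin{center}
{\bf\LARGE Complete hyperbolic polynomial\\[2mm] contact structures on $\C^{2n+1}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.7cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
For every $n\ge1$ we construct a contact form with polynomial coefficients on $\C^{2n+1}$ which is complete hyperbolic in the directed Kobayashi metric. This answers two questions of Forstneri\v c. We also show that there is a continuum of such structures, no two of them holomorphically contactomorphic. More generally, every proper algebraic distribution on $\C^m$, $m\ge3$, has a pullback by a polynomial map with constant nonzero Jacobian whose directed Kobayashi metric is nondegenerate and complete.

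\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} complex contact structures, complete hyperbolicity, Keller maps.

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 53D10; 32Q45, 32H25, 14R15}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

A {\em holomorphic contact form} on a complex manifold of dimension $2n+1\ge3$ is a holomorphic $1$-form $\alpha$ such that $\alpha\wedge(d\alpha)^n$ has no zeros. The hyperplane bundle $\ker\alpha$ is the associated {\em contact structure}, and holomorphic curves tangent to it are called {\em Legendrian}. In coordinates $(g_1,\ldots,g_{2n},w)$ on $\C^{2n+1}$, the standard example is
\begin{equation}\label{eq:alpha0}
 \alpha_0=dw+\sum_{i=1}^n g_{2i-1}\,dg_{2i}.
\end{equation}
It has many entire Legendrian curves, since one may prescribe the $g_i$ and integrate to find $w$.

Let $\D$ be the open unit disk and $\xi$ a holomorphic subbundle of the tangent bundle of a complex manifold. Curves and paths tangent to $\xi$ are called {\em horizontal}. The {\em directed Kobayashi metric} (see Demailly \cite{Demailly}) assigns to $\eta\in\xi_p$ the length
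\[
 |\eta|_\xi=\inf\bigl\{1/|\lambda| : f(0)=p,\ f'(0)=\lambda\eta\ \text{ for a horizontal holomorphic disk } f\bigr\}.
\]
Let $d_\xi(p,q)$ be the infimum of the lengths $\int|\gamma'(t)|_\xi\,dt$ of piecewise smooth horizontal paths $\gamma$ from $p$ to $q$. We call $\xi$ {\em hyperbolic} if $d_\xi$ is a distance, and {\em complete hyperbolic} if this distance is complete. A hyperbolic structure has no nonconstant horizontal entire curves.

Forstneri\v c \cite{F} proved that $\C^{2n+1}$ carries a hyperbolic contact structure, thereby solving a problem from \cite{AFL}. His examples are pullbacks of $\alpha_0$ by Fatou--Bieberbach maps and are transcendental. He asked whether there is a complete hyperbolic example, and whether there is a hyperbolic example with polynomial coefficients. Coelho and Pia \cite{CP} later adapted his method to Engel structures on $\C^4$. Bracci, McKay and Ugolini \cite{BMU} obtained complete hyperbolic contact structures on principal $\C$-bundles over complete hyperbolic symplectic manifolds, a class which contains no Euclidean space. As far as we know, both questions have remained open. We answer them with a single example.

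\begin{theorem}\label{th:main}
For every $n\in\N$ there is a contact form $\alpha$ on $\C^{2n+1}$, with polynomial coefficients of degree less than $32(n+2)(2n+1)^4$, such that $\ker\alpha$ is complete hyperbolic.
\end{theorem}

The existence of many inequivalent holomorphic contact structures on $\C^{2n+1}$ was anticipated in \cite{F}. They can be found among the polynomial ones.

\begin{theorem}\label{th:many}
For every $n\in\N$ there is a family, of the cardinality of the continuum, of polynomial contact forms of bounded degree on $\C^{2n+1}$ whose kernels are complete hyperbolic and pairwise inequivalent under holomorphic automorphisms of $\C^{2n+1}$.
\end{theorem}

Uncountably many Engel structures on $\C^4$ were found in \cite{CP}. The preprint \cite{El} claims uncountably many isotopy classes of complex contact structures on $\C^3$, without regard to hyperbolicity or algebraicity. We could not justify its extension of a structure from a neighborhood of a $3$-sphere to all of $\C^3$, and we do not use it.

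The contact condition plays almost no role in our construction. A {\em Keller map} is a polynomial map $E\colon\C^m\to\C^m$ with nonzero constant Jacobian determinant. Such a map pulls back subbundles to subbundles and polynomial contact forms to polynomial contact forms.

\begin{theorem}\label{th:general}
Let $m\ge3$, and let $\xi_0\subset T\C^m$ be a holomorphic subbundle annihilated by a nonzero polynomial $1$-form $\omega$, for instance any algebraic subbundle of rank less than $m$. There is a Keller map $E\colon\C^m\to\C^m$ such that $\xi=E^*\xi_0$ has the following properties.
\begin{enumerate}[\rm(a)]
\item Over every compact set, $|\cdot|_\xi$ dominates a positive multiple of the Euclidean norm.
\item The horizontal paths of length at most $L$ issuing from a given point lie in a compact set, for every $L>0$.
\item Every horizontal holomorphic map $\D\setminus\{0\}\to\C^m$ is meromorphic at $0$.
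\end{enumerate}
If $\xi_0$ is bracket generating, then $\xi$ is complete hyperbolic.
\end{theorem}

Thus every polynomial contact structure has a complete hyperbolic polynomial pullback, and so does the standard Engel structure on $\C^4$. For $m=2$ and $\omega=dw$, the conclusion would contradict the Jacobian conjecture in the plane.

We now describe $E$. In place of a Fatou--Bieberbach map we use the counterexample to the Jacobian conjecture in dimension three announced by Alp\"oge in July 2026 \cite{Al}. On $\C^3_{x,y,z}$ set $u=1+xy$ and $v=1-\frac32xy+x^2z$. Up to linear changes of coordinates, his map is $F=(a,b,c)$, where
\begin{equation}\label{eq:F}
 a=xv,\qquad b=\tfrac12y+\tfrac32xy^2(4+3xy)-3xu^2z,\qquad c=2u^3z-y^2u(4+3xy).
\end{equation}
All properties of $F$ that we need are verified in Section \ref{sec:keller}.

Write $m=N+1$ and $k=4m^2$. We fix a homogeneous polynomial $H(G_0,\ldots,G_N)$ of degree $k$, furnished by Lemma \ref{lem:H}. Given $j\in\N$ and $R\ge1$, put $\delta=jk$. Using coordinates $(x,y,z,t_3,\ldots,t_N)$ on the source $\C^m$, define $E=(g_1,\ldots,g_N,w)$ by
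\begin{equation}\label{eq:E}
\begin{gathered}
 g_2=b,\qquad g_i=t_i\quad(3\le i\le N),\qquad g_1=c-\prod_{i=2}^N(a+g_i^\delta),\\
 w=a-H(R^j,g_1^j,\ldots,g_N^j).
\end{gathered}
\end{equation}
This is $F\times\mathrm{id}$ followed by a polynomial automorphism, so it is a Keller map. We also put
\[
 V=(R^\delta,g_1^\delta,\ldots,g_N^\delta,w)\colon\C^m\to\C^{m+1}\setminus\{0\}.
\]
The form in Theorem \ref{th:main} is $E^*\alpha_0$ with $j=1$ and $R$ large.

A polynomial $1$-form $\omega$ in the variables $(g,w)$ will be called {\em $\delta$-normal} if $\omega=w^e\,dw+\omega'$ for some $e\ge0$, where every monomial of $\omega'$ has degree at most $e$ in $(w,dw)$ and degree less than $\delta$ in $(g,dg)$. For example, $\alpha_0$ is $\delta$-normal with $e=0$. Let $\|\omega\|$ be the sum of the moduli of the coefficients of $\omega$. We normalize the Fubini--Study metric so that the distance between $[X]$ and $[Y]$ is $\arccos(|\langle X,Y\rangle|/\|X\|\|Y\|)$; projective lines then have area $\pi$. The length of $\varphi'(\zeta)$ in this metric is denoted by $\varphi^\#(\zeta)$.

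Our theorems rest on the following two estimates.

\begin{proposition}\label{prop:schwarz}
There is a constant $\Lambda\ge1$, depending only on $H$, with the following property. If $j\in\N$, the form $\omega$ is $\delta$-normal, and $R\ge\Lambda^{\delta+2}\|\omega\|$, then every holomorphic map $f\colon\D\to\C^m$ with $f^*E^*\omega=0$ satisfies $[V\circ f]^\#(0)\le\Lambda$.
\end{proposition}

\begin{proposition}\label{prop:local}
Let $T=(u,x)\colon\C^3\to\C^2$. The map $(F,T)\colon\C^3\to\C^5$ is proper. For every $M>0$ there are $C>0$ and $r\in(0,1)$ such that, if $f\colon\D\to\C^3$ is holomorphic and $\|F\circ f\|\le M$, then $Y=T\circ f$ satisfies
\begin{equation}\label{eq:landau}
 \|Y'(0)\|\le C\|Y(0)\|\log(2+\|Y(0)\|),\qquad \sup_{r\D}\|Y\|\le C\|Y(0)\|^3.
\end{equation}
\end{proposition}

The first estimate controls the image of a horizontal disk under $E$. Since $E$ is not proper, the second is needed to control the disk itself. Proposition \ref{prop:local} is proved in Section \ref{sec:keller} and Proposition \ref{prop:schwarz} in Section \ref{sec:disks}. Theorems \ref{th:main} and \ref{th:general} are deduced in Section \ref{sec:complete}, and Theorem \ref{th:many} in Section \ref{sec:many}.

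The key observation is that, at large scales, $F$ behaves as if it omitted the hypersurface $\{ac=0\}$ (Lemma \ref{lem:omit}). At those scales the equation $\omega=0$ is a small perturbation of $dw=0$, and \eqref{eq:E} places the omitted hypersurface so that it obstructs entire curves in every level set of $w$. The remaining tools are classical. They are Brody's reparametrization lemma \cite{Brody}, used as in Zaidenberg's stability theorem \cite{Z}, and the Fermat--Waring polynomials of Siu and Yeung \cite{SY} and of Shiffman and Zaidenberg \cite{SZ}. Viewing a contact structure as a perturbed foliation is familiar from the work of Eliashberg and Thurston \cite{ET}.

Some questions from \cite{F} are not settled here. We do not know the least degree of a hyperbolic polynomial contact form, or whether a generic contact form of large degree is hyperbolic. We also do not address the classification up to isotopy. The constant $\Lambda$ comes from a compactness argument and is not explicit.

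\section{A Keller map of $\C^3$}\label{sec:keller}

The algebra in the first part of this section is known. The description of $F$ by binary cubics goes back to Jiang (see \cite{vD}), and the cubic equation for $s$ below is the tangency equation of Gallagher and Speyer (see \cite{Gao}).

Expanding \eqref{eq:F} gives $xb=1+2u-3u^2v$ and $x^2c=2u^3v-u^2-u$. With $s=uv$, this yields $ab=v+2s-3s^2$ and $a^2c=2s^3-s^2-sv$. Hence
\[
 a^3\,da\wedge db\wedge dc=da\wedge d(ab)\wedge d(a^2c)=da\wedge v^2\,du\wedge dv=a^3\,dx\wedge dy\wedge dz,
\]
so $F$ has Jacobian determinant $1$. The same formulas give
\begin{equation}\label{eq:s}
 v=3s^2-2s+ab,\qquad s^3-s^2+ab\,s+a^2c=0.
\end{equation}
For the binary cubic $B(U,X)=aU^3-U^2X+bUX^2+cX^3$ they give
\begin{equation}\label{eq:B}
 B(u,x)=0,\qquad \partial_UB(u,x)=x,\qquad \partial_XB(u,x)=-u.
\end{equation}
We also have
\begin{equation}\label{eq:yz}
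\begin{aligned}
 xy&=u-1,& uy&=3cx+2bu,\\
 x^3z&=a-x+\tfrac32x^2y,\qquad& 2u^3z&=c+y^2u(4+3xy).
\end{aligned}
\end{equation}
Note that $T=(u,x)$ never vanishes, because $u=1$ where $x=0$.

\begin{lemma}\label{lem:fibres}
The map $[u:x]$ sends the fibre $F^{-1}(a,b,c)$ injectively into the set of simple roots of $B$ in $\CP^1$. It is a bijection if $a\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, $[u:x]$ is a simple root. The last two equations in \eqref{eq:B} are quadratic on the left and linear on the right, so the root determines $(u,x)$. Then \eqref{eq:yz} determines $y$ and $z$.

If $a\neq0$, a simple root has $X\ne0$ and $\partial_UB\ne0$, so it has a representative $(u,x)$ with $\partial_UB(u,x)=x\ne0$. Define $y$ by $u=1+xy$ and $z$ by $a=xv$. The first two equations in \eqref{eq:B} determine $b$ and $c$ from $a,u,x$. Hence $F(x,y,z)=(a,b,c)$.
\end{proof}

The next lemma says in what sense $F$ omits $\{ac=0\}$. A subscript $\nu$ on a polynomial denotes its composition with $f_\nu$.

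\begin{lemma}\label{lem:omit}
Let $f_\nu$ be holomorphic maps into $\C^3$, and $S_\nu$ zero-free holomorphic functions, defined on disks which increase to $\C$. Suppose that, locally uniformly on $\C$,
\[
 |S_\nu|\to\infty,\qquad a_\nu b_\nu/S_\nu^2\to0,\qquad a_\nu^2c_\nu/S_\nu^3\to Q.
\]
Then $Q$ vanishes either identically or nowhere.
\end{lemma}

\begin{proof}
By \eqref{eq:s}, the functions $s_\nu/S_\nu$ satisfy monic cubic equations with locally uniformly bounded coefficients. A subsequence therefore converges to an entire function $\tilde s$ with $\tilde s^3=-Q$. Again by \eqref{eq:s}, $v_\nu/S_\nu^2\to3\tilde s^2$.

Suppose that $\tilde s$ has a zero of finite order $l\ge1$. By Hurwitz's theorem, for large $\nu$ a small disk around this point contains $l$ zeros of $s_\nu$ and $2l$ zeros of $v_\nu$, counted with multiplicity. This is impossible, since $s_\nu=u_\nu v_\nu$.
\end{proof}

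We shall use the following estimate of Landau type twice.

\begin{lemma}\label{lem:landau}
Let $0<r,\epsilon\le1$, and let $Y\colon2r\D\to\C^l$ be holomorphic. Suppose that $\|Y\|\ge\epsilon$, and that $|L\circ Y|\ge\epsilon\|Y\|$ for some linear form $L$ of norm $1$. Then \eqref{eq:landau} holds with $C=C(r,\epsilon)$.
\end{lemma}

\begin{proof}
The function $h=\epsilon^{-2}L\circ Y$ satisfies $|h|\ge\max(1,\|Y\|)$ and $|h(0)|\le\epsilon^{-2}\|Y(0)\|$. Harnack's inequality for $\log|h|$ gives
\[
 \sup_{r\D}|h|\le|h(0)|^3,\qquad |h'(0)|\le r^{-1}|h(0)|\log|h(0)|.
\]
Since $\|Y/h\|\le1$, Cauchy's estimate gives $\|(Y/h)'(0)\|\le1/(2r)$. Both inequalities follow on writing $Y=h\cdot(Y/h)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Constants $C_i$ depend only on $M$. Where $\|F\|\le M$, \eqref{eq:B} gives $\|T\|\le C_1\|T\|^2$, and hence $\|T\|\ge1/C_1$. If $T$ is also bounded, then the first line of \eqref{eq:yz} bounds $y$, and the second line bounds $z$. Thus $(F,T)$ is proper.

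Let $B_\zeta$ be the cubic associated with $F(f(\zeta))$. One of its coefficients is $-1$, so there is a unit vector $T_0\in\C^2$ with $|B_0(T_0)|\ge2c_0$, where $c_0>0$ is an absolute constant. By Cauchy's estimates there is $r=r(M)\in(0,1/2)$ such that $|B_\zeta(T_0)|\ge c_0$ for $|\zeta|<2r$.

The cubic $B_\zeta$ is $C_2$-Lipschitz on the unit ball and vanishes on the line $\C Y(\zeta)$. The distance from $T_0$ to this line is therefore at least $c_0/C_2$. In other words,
\[
 |\det(T_0,Y(\zeta))|\ge(c_0/C_2)\|Y(\zeta)\|\qquad(|\zeta|<2r).
\]
Now apply Lemma \ref{lem:landau} with $L=\det(T_0,\cdot)$.
\end{proof}

\section{A Schwarz lemma for horizontal disks}\label{sec:disks}

In this section we choose $H$ and prove Proposition \ref{prop:schwarz}. We need the following theorem of Toda, Fujimoto and Green; see \cite{Green} and \cite[proof of Theorem 1]{SZ}.

\smallskip
{\em Let $h_1,\ldots,h_l$ be entire functions with $\sum_ih_i^k=0$, where $k\ge(l-1)^2$. Divide the nonzero $h_i$ into classes, two functions being in the same class when their ratio is constant. Then the sum of the $h_i^k$ over each class is zero.}
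\smallskip

The next lemma is a variant of \cite[Theorem 1]{SZ} with two free terms, and is proved by a similar dimension count.

\begin{lemma}\label{lem:H}
Let $m\ge3$ and $k=4m^2$. There is a homogeneous polynomial $H$ of degree $k$ on $\C^m$, with $H(0,1,0,\ldots,0)\ne0$, which has the following property. If $G\colon\C\to\C^m$ is holomorphic and $H(G)=\tau_1^k+\tau_2^k$ for some entire functions $\tau_1,\tau_2$, then $G(\C)$ lies in a line through the origin.
\end{lemma}

\begin{proof}
Let $l=2m-1$. Call an $l$-tuple $(\lambda_i)$ of linear forms on a $2$-plane {\em special} if the indices can be partitioned into blocks such that:
\begin{itemize}
\item in each block, $\lambda_i=\mu_i\lambda$ for a common nonzero form $\lambda$ and constants $\mu_i$;
\item $\sum\mu_i^k=0$ in each block, with at most two exceptions.
\end{itemize}
A block of size $p$ depends on at most $p+1$ parameters, and on at most $p$ if $\sum\mu_i^k=0$. The special tuples thus form a constructible set of dimension at most $l+2$, that is, of codimension at least $l-2=2m-3$.

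The Grassmannian of $2$-planes in $\C^m$ has dimension $2m-4$. Hence a generic tuple $(L_1,\ldots,L_l)$ of linear forms on $\C^m$ has no special restriction to any $2$-plane. We take $H=\sum_iL_i^k$ for such a tuple. Generically we also have $H(0,1,0,\ldots,0)\ne0$.

Given $G,\tau_1,\tau_2$, apply the theorem above to the $2m+1$ functions $L_i(G)$, $\varepsilon\tau_1$, $\varepsilon\tau_2$, where $\varepsilon^k=-1$. At most two classes contain one of the last two functions. The relations $L_i(G)=0$ and $L_i(G)=\mu L_{i'}(G)$ are linear, so they hold on the linear span of $G(\C)$. If this span contained a $2$-plane, the restriction of $(L_i)$ to that plane would be special.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:schwarz}]
Suppose that the statement fails with $\Lambda=\nu$ for every $\nu\in\N$. We obtain data $j,\delta,e,\omega,R$, all depending on $\nu$, with
\begin{equation}\label{eq:R}
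 R\ge\nu^{\delta+2}\|\omega\|\ge\nu,
\end{equation}
and disks $f_\nu$ satisfying $f_\nu^*E^*\omega=0$ and $[V\circ f_\nu]^\#(0)>\nu$. Only $m$, $k$ and $H$ are fixed.

By Brody's reparametrization lemma \cite{Brody}, after affine changes of the variable and passage to a subsequence, the $f_\nu$ are defined on disks increasing to $\C$, and $[V_\nu]=[V\circ f_\nu]$ converges locally uniformly to a nonconstant map $\varphi\colon\C\to\CP^m$. Write $\varphi=[X]$, where $X=(X_0,\ldots,X_N,W)$ consists of entire functions without common zeros.

\smallskip
\noindent{\em Step 1: we may assume that either $W\equiv0$, or $W\equiv1$ and $X_0$ is constant.}

Suppose that $W\not\equiv0$. On a small disk around a point where $W\ne0$, and for large $\nu$, we can write $w_\nu=\rho^\delta$ and $g_{i,\nu}=\rho h_i$ with $\rho$ holomorphic and zero-free. We have $(R/\rho)^\delta\to X_0/W$ and $h_i^\delta\to X_i/W$. After shrinking the disk, there is thus a constant $K\ge1$, independent of $\nu$, with
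\[
 R/|\rho|\le K,\qquad |h_i|\le K,\qquad |h_i'|\le K.
\]
Put $\theta_\nu=w_\nu'/w_\nu$, so that $g_{i,\nu}'=\rho(h_i'+h_i\theta_\nu/\delta)$. For $\nu\ge K$ we have $|\rho|\ge1$.

Along $f_\nu$, the term $w^edw$ of $\omega$ equals $\rho^{\delta(e+1)}\theta_\nu\,d\zeta$. By $\delta$-normality, every other monomial, taken with coefficient $1$, has modulus at most $|\rho|^{\delta(e+1)-1}K^{\delta-1}(1+|\theta_\nu|)$. The equation $f_\nu^*E^*\omega=0$ and \eqref{eq:R} therefore give
\[
 |\theta_\nu|\le\frac{\|\omega\|K^\delta}{R}(1+|\theta_\nu|)\le\nu^{-2}(1+|\theta_\nu|).
\]
So $\theta_\nu\to0$ locally uniformly on $\{W\ne0\}$.

If $W(\zeta_0)=0$, integrating $\theta_\nu$ over a small circle around $\zeta_0$ shows that $w_\nu$ has no zeros inside it for large $\nu$. This contradicts Hurwitz's theorem, applied in an affine chart around $\varphi(\zeta_0)$. Hence $W$ has no zeros, and we may divide $X$ by $W$. Finally, $(R^\delta/w_\nu)'=-\theta_\nu R^\delta/w_\nu\to0$, so $X_0$ is constant.

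\smallskip
\noindent{\em Step 2: the limit curve omits a hypersurface or lies in it.}

Choose entire functions whose linear combination with the components of $X$ is $1$, and let $\sigma_\nu$ be the same combination of the components of $V_\nu$. Since $[V_\nu]\to[X]$, we have $V_\nu/\sigma_\nu\to X$ locally uniformly. Passing to a subsequence and to smaller disks which still exhaust $\C$, we may assume that $\sigma_\nu$ has no zeros. We fix a branch of $\log\sigma_\nu$.

The functions $R^\delta/\sigma_\nu$ and $g_{i,\nu}^\delta/\sigma_\nu$ are locally uniformly bounded. As $R\to\infty$ and $\delta\ge2$, it follows that, locally uniformly,
\begin{equation}\label{eq:small}
 |\sigma_\nu|\to\infty,\qquad g_{i,\nu}=O(|\sigma_\nu|^{1/2}).
\end{equation}
By Montel's theorem we may also assume that
\[
 \sigma_\nu^{-1/k}\,(R^j,g_{1,\nu}^j,\ldots,g_{N,\nu}^j)\longrightarrow G=(G_0,\ldots,G_N),\qquad G_i^k=X_i.
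\]
Put $H_1=H$ and $H_i=H+G_i^k$ for $2\le i\le N$, and let $A_i=W+H_i(G)$. From \eqref{eq:E} and \eqref{eq:small} we get
\[
 a_\nu/\sigma_\nu\to A_1,\qquad c_\nu/\sigma_\nu^{N-1}\to A_2\cdots A_N,\qquad a_\nu b_\nu=O(|\sigma_\nu|^{3/2}).
\]
Set $S_\nu=\sigma_\nu^{(N+1)/3}$. Since $N\ge2$, we have $|S_\nu|^2\ge|\sigma_\nu|^2$ on compact sets for large $\nu$, so Lemma \ref{lem:omit} applies with $Q=A_1^2A_2\cdots A_N$. We conclude that
\begin{equation}\label{eq:alt}
 \text{either some $A_i$ vanishes identically, or no $A_i$ has a zero.}
\end{equation}

\smallskip
\noindent{\em Step 3: the limit curve is constant.}

In the first case of \eqref{eq:alt}, $H(G)$ equals $-W$ or $-W-G_i^k$. In the second case, $A_1=\tau^k$ for an entire function $\tau$, and $H(G)=\tau^k-W$. Since $W$ is constant, Lemma \ref{lem:H} applies in both cases. Thus $G=\psi\beta$ with $\psi$ entire and $\beta\in\C^m\setminus\{0\}$.

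If $W\equiv0$, this makes $\varphi$ constant. So $W\equiv1$ and $\psi$ is nonconstant. Since $X_0=\psi^k\beta_0^k$ is constant, we have $\beta_0=0$. The numbers $H_i(\beta)$ cannot all vanish, for then $\beta=(0,\beta_1,0,\ldots,0)$ would be a zero of $H$.

Each $A_i=1+H_i(\beta)\psi^k$ is either $1$ or nonconstant, so by \eqref{eq:alt} none of them has a zero. Taking $i$ with $H_i(\beta)\ne0$, we see that $\psi$ omits $k\ge2$ finite values. This contradicts Picard's theorem.
\end{proof}

\section{Complete hyperbolic distributions on $\C^m$}\label{sec:complete}

We first show that normality is only a matter of coordinates.

\begin{lemma}\label{lem:normal}
After a polynomial automorphism of $\C^m$ and multiplication by a nonzero constant, any nonzero polynomial $1$-form $\omega$ is $\delta$-normal for all large $\delta$.
\end{lemma}

\begin{proof}
In coordinates $x_1,\ldots,x_m$ write $\omega=\sum_Ix^I\sum_ic_{I,i}\,dx_i/x_i$. Here $I$ runs through a finite set of multi-indices, each vector $c_I$ is nonzero, and $c_{I,i}=0$ when $I_i=0$. Choose positive integers $q_1,\ldots,q_N$, and put $q_m=1$, so that the numbers $I\cdot q$ are distinct and all $c_I\cdot q$ are nonzero. This only excludes finitely many affine hyperplanes.

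Substitute $x_i=g_i+w^{q_i}$ for $i\le N$, and $x_m=w$. The summand with index $I$ becomes $(c_I\cdot q)\,w^{I\cdot q-1}dw$ plus terms of degree less than $I\cdot q$ in $(w,dw)$. The lemma follows with $e+1=\max_I I\cdot q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
By Lemma \ref{lem:normal} we may assume that $\omega$ is $\delta$-normal with $\delta=jk$. Take any $R\ge\Lambda^{\delta+2}\|\omega\|$ and define $E$ by \eqref{eq:E}. We regard $F$ and $T$ as functions on $\C^m$ through the first three coordinates. A bound on $V$ bounds $(g,w)$, and hence $(a,b,c,t_3,\ldots,t_N)$. By Proposition \ref{prop:local}, the map $(V,T)$ is therefore proper on $\C^m$.

Let $f$ be a horizontal disk and $\varphi=[V\circ f]$. Applying Proposition \ref{prop:schwarz} to the compositions of $f$ with automorphisms of $\D$ gives
\begin{equation}\label{eq:pick}
 \varphi^\#(\zeta)\le\frac{\Lambda}{1-|\zeta|^2}\qquad(\zeta\in\D).
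\end{equation}
Let $2r=\tanh(\pi/(3\Lambda))$. On $2r\D$ the map $\varphi$ stays within distance $\pi/3$ of $\varphi(0)$. Also $\|V\|\ge1$. Hence $Y=V\circ f$ satisfies the hypotheses of Lemma \ref{lem:landau} with $\epsilon=1/2$ and $L=\langle\cdot,Y(0)\rangle/\|Y(0)\|$, and \eqref{eq:landau} holds for $V\circ f$ with constants independent of $f$.

In particular, if $\|V(f(0))\|\le M$, then $F\circ f$ is bounded on $r\D$ in terms of $M$. By Proposition \ref{prop:local}, the estimates \eqref{eq:landau} then hold for $T\circ f$ as well, with constants and radius depending on $M$.

If $f(0)$ ranges over a compact set, these estimates bound $(V,T)\circ f$, and hence $f$, uniformly on a fixed disk around $0$. Cauchy's estimate bounds $f'(0)$, which proves (a).

By the definition of $|\cdot|_\xi$, the same estimates give, for $\eta\in\xi_p$,
\begin{align*}
 \|dV(\eta)\|&\le C\,\|V(p)\|\log(2+\|V(p)\|)\,|\eta|_\xi,\\
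 \|dT(\eta)\|&\le C_M\|T(p)\|\log(2+\|T(p)\|)\,|\eta|_\xi\qquad\text{if }\|V(p)\|\le M.
\end{align*}
The integral $\int_1^\infty dt/(t\log(2+t))$ diverges. So the first inequality bounds $V$ uniformly on all horizontal paths of length at most $L$ from a given point, and then the second bounds $T$ on them. This proves (b).

Now let $f\colon\D\setminus\{0\}\to\C^m$ be horizontal. By \eqref{eq:pick} on the universal covering, $[V\circ f]$ is $\Lambda$-Lipschitz with respect to the Poincar\'e metric of the punctured disk. It therefore has finite area near $0$, and so extends holomorphically to $0$; for instance, the closure of its graph is analytic by Bishop's theorem \cite{Bishop}. Since the first component of $V$ is a nonzero constant, $E\circ f$ is meromorphic at $0$.

The map $E$ is \'etale, so its fibres are finite over any extension field of $\C$. The components of $f$ are thus algebraic over the field of meromorphic germs at $0$. They grow at most like a power of $1/|\zeta|$ and are single-valued, which proves (c).

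Finally, suppose that $\xi_0$, and hence $\xi$, is bracket generating. Local flows of holomorphic sections of $\xi$ show that $|\cdot|_\xi$ is locally bounded above by a multiple of the Euclidean norm. By Chow's theorem (see \cite[Chapter 2]{Mont}), $d_\xi$ is finite, and $d_\xi(p,q)\to0$ as $q\to p$. By (a), $d_\xi$ is a distance inducing the usual topology. By (b), its closed balls are compact, so it is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $m=2n+1$ and $j=1$. The form $\alpha_0$ is $k$-normal, so the preceding proof applies to the contact form $\alpha=E^*\alpha_0$ for all large $R$. The polynomials $a,b,c$ have degrees $4,6,7$. By \eqref{eq:E}, $\deg g_i\le(m+3)k$ and $\deg w\le(m+3)k^2$. The coefficients of $\alpha$ thus have degree less than $(m+3)k^2=32(n+2)(2n+1)^4$.
\end{proof}

\section{Inequivalent contact structures}\label{sec:many}

We distinguish our structures by their algebraic Legendrian curves. It is essential here that $\Lambda$ does not depend on $j$.

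\begin{proof}[Proof of Theorem \ref{th:many}]
Let $N=2n$ and $m=N+1$. Fix an integer $M\ge3(2N+1)\Lambda^2$ and put $D=\binom{m+M}{m}^2$. Choose $j$ so large that $\delta=jk$ satisfies
\begin{equation}\label{eq:delta}
 \delta-1>3(D+7).
\end{equation}
Choose an integer $R\ge\Lambda^{\delta+2}(1+n+\delta^2)$, and let $E$ be given by \eqref{eq:E}. For a polynomial $p(\zeta)=\sum_{i=1}^{\delta-1}p_i\zeta^i$ with $|p_i|\le1$, set
\[
 E_p=(g,\,w+p(g_1)),\qquad \alpha_p=E_p^*\alpha_0=E^*\bigl(\alpha_0+p'(g_1)\,dg_1\bigr).
\]
The form in parentheses is $\delta$-normal, with norm at most $1+n+\delta^2$. So the $\alpha_p$ are polynomial contact forms of bounded degree to which all of Section \ref{sec:complete} applies.

Let $K_0\subset\C$ be the countable field generated by the coefficients of $H$. Let $K_q$ be the algebraic closure in $\C$ of the field generated over $K_0$ by the coefficients of $q$. We shall prove the following claim.

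\smallskip
{\em If $\ker\alpha_p$ and $\ker\alpha_q$ are contactomorphic, then the coefficients of $p$ generate an extension of $K_q$ of transcendence degree at most $3(D+7)$.}
\smallskip

This suffices. Indeed, the interval $(0,1)$ contains a continuum of numbers algebraically independent over $K_0$. Divide them into disjoint $(\delta-1)$-tuples and use these as coefficients. By \eqref{eq:delta} and the claim, the resulting structures are pairwise inequivalent.

\smallskip
\noindent{\em Step 1: a Legendrian curve which records $p$.}

Let $\Gamma$ be the preimage under $E_p$ of the first coordinate axis. It is a smooth closed algebraic curve, Legendrian for $\alpha_p$, and $g_1\colon\Gamma\to\C$ is \'etale. By \eqref{eq:E}, the fibre of $g_1$ over $\zeta$ is identified with $F^{-1}(a_p(\zeta),0,c_p(\zeta))$, where
\[
 a_p(\zeta)=H(R^j,\zeta^j,0,\ldots,0)-p(\zeta),\qquad c_p(\zeta)=\zeta+a_p(\zeta)^{N-1}.
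\]
These polynomials have degrees $\delta$ and $(N-1)\delta$, and their leading coefficients lie in $K_0$.

The cubic $aU^3-U^2X+cX^3$ has discriminant $c(4-27a^2c)$. By Lemma \ref{lem:fibres}, $g_1$ is therefore an unramified three-sheeted covering outside the zeros of $a_pc_p(4-27a_p^2c_p)$, of which there are at most $(2N+1)\delta$. Hence $\Gamma$ has at most three components, and the Euler characteristic of each component $\Sigma$ satisfies
\begin{equation}\label{eq:chi}
 -\chi(\Sigma)\le3(2N+1)\delta.
\end{equation}
When $c=0$ the cubic has only one simple root, so the fibre has at most one point. Thus every zero of $c_p$ is the value of $g_1$ at a puncture of some component of $\Gamma$.

\smallskip
\noindent{\em Step 2: the image of this curve has bounded degree.}

Let $\Phi$ be a holomorphic automorphism of $\C^m$ taking $\ker\alpha_p$ to $\ker\alpha_q$. Let $\Sigma$ be a component of $\Gamma$, with smooth compactification $\overline\Sigma$, and put $f=\Phi|_\Sigma$. This is a nonconstant Legendrian map for $\alpha_q$, so $\Sigma$ is covered by the disk. By Theorem \ref{th:general}(c), $f$ is algebraic.

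The Poincar\'e metric of $\Sigma$, normalized as in \eqref{eq:pick}, has area $-\pi\chi(\Sigma)/2$. So \eqref{eq:pick} and \eqref{eq:chi} show that $[V\circ f]\colon\overline\Sigma\to\CP^m$ has degree at most $-\Lambda^2\chi(\Sigma)/2\le M\delta/2$.

Let $Z$ be the least effective divisor on $\overline\Sigma$ bounding the poles of all the $g_i\circ f$. The first component of $V$ is constant, so the degree of $[V\circ f]$ is at least $\delta\deg Z$. Therefore $\deg Z\le M/2$. Along $f$ we have $d(w+q(g_1))=-\sum_ig_{2i-1}\,dg_{2i}$, so the poles of $w+q(g_1)$ are bounded by $2Z$. Consequently the Zariski closure $\mathcal C$ of $E_q(f(\Sigma))$ is an irreducible curve of degree at most $M$.

\smallskip
\noindent{\em Step 3: counting constants.}

The curve $\mathcal C$ is cut out set-theoretically by polynomials of degree at most $M$, and $\binom{m+M}{m}$ of them suffice. Hence it is defined over an algebraically closed field $K'\supset K_q$ of transcendence degree at most $D$ over $K_q$. The smooth closed curve $f(\Sigma)$ is an irreducible component of $E_q^{-1}(\mathcal C)$. So it is defined over $K'$, as are its smooth compactification and its punctures.

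The function $g_1\circ f^{-1}$ on $f(\Sigma)$ is rational of degree at most $3$. It is determined by its zeros, its poles and one scalar, so it is defined over an algebraically closed extension of $K'$ of transcendence degree at most $7$. Its finite values at the punctures belong to that extension.

Doing this for all components of $\Gamma$, we obtain an algebraically closed field $K''$, of transcendence degree at most $3(D+7)$ over $K_q$, which by Step 1 contains all zeros of $c_p$. Then $c_p\in K''[\zeta]$, and so $a_p^{N-1}\in K''[\zeta]$. Since $K''$ is algebraically closed, $a_p\in K''[\zeta]$, and hence $p\in K''[\zeta]$. This proves the claim and the theorem.
\end{proof}

\end{document}
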